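\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Cov}{\mathsf{Cov}}

\title{On comparison of void probabilities of point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B{\l}aszczyszyn and Yogeshwaran
that negatively associated simple point processes are weakly sub-Poisson,
and that positively associated point processes with a diffuse mean measure
are weakly super-Poisson. The two halves of the theorem, originally proved
by separate arguments, turn out to be one inequality between the void
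probabilities of two point processes, with the Poisson process placed on
one side or on the other. The proof of this inequality needs only Markov's
inequality and dominated convergence.
\end{abstract}

\section{Introduction}
\label{s.intro}

One can measure how much a point process (pp) clusters by comparing its
void probabilities and moment measures with those of the Poisson pp having
the same mean measure. B{\l}aszczyszyn and Yogeshwaran~\cite{BY14} call a
pp \emph{weakly sub-Poisson} when both are smaller and \emph{weakly
super-Poisson} when both are larger. Their main result
\cite[Section~3]{BY14} is that a negatively associated simple pp is weakly
sub-Poisson, and that a positively associated pp with a diffuse mean
measure is weakly super-Poisson. It is recalled in the survey
\cite[Proposition~5]{BY15}, and a version of the first half for pp that
are negatively associated in sequence is given by Last and Szekli
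\cite[Proposition~4.6]{LS19}.

The difficulty lies in the void probabilities $\nu(B)$. In~\cite{BY14}
they are bounded, assuming only that the voids of disjoint sets are
negatively or positively correlated, by two different estimates of
$-\log\nu$ on fine partitions. The upper bound on $\nu$ goes through the
second factorial moment measure, which has to be locally finite and to put
little mass near the diagonal. The lower bound needs a partition into sets
of small mean measure and a Taylor estimate of the logarithm.

In this paper we replace both arguments by a single one, in which the
Poisson pp plays no role. We show that \emph{a simple pp with negatively
correlated voids has smaller void probabilities than any pp with
positively correlated voids and the same mean measure}. The positive part
of the difference of the two void probabilities is subadditive, and on
each set it is at most the expected number of points of the first pp
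beyond one. Summed over the cells of a fine grid, this bound tends to
zero. The voids of a Poisson pp are independent, so it can stand on either
side of the comparison. This also explains why the two halves have
different hypotheses: the smaller pp must be simple, and a diffuse mean
measure is what makes a Poisson pp simple. No second moments, logarithms
or partitions of small mass are needed.

The tools are classical. Fine partitions and Markov's inequality are
already used in~\cite{BY14}. Comparing the number of points of a simple pp
with the number of cells it occupies is the device by which
Leadbetter~\cite{Leadbetter68} proved Korolyuk's theorem. Bounding a
difference of products by a sum of differences is standard in Poisson
approximation; cf.~\cite{LeCam60}. The same kind of reasoning shows that a
simple, completely independent pp with a diffuse mean measure is Poisson;
cf.~\cite[Chapter~6]{LP17}. Our contribution is to apply these tools to a
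pair of pp, which makes a second argument unnecessary.

\paragraph{Paper organization}
Section~\ref{s.notation} contains the definitions. The whole proof is in
Section~\ref{s.comparison}. Section~\ref{s.remarks}, on which the proof
does not depend, discusses the hypotheses and some examples.

\section{Notation and basic facts}
\label{s.notation}

\paragraph{Point processes}
A pp $\Phi$ is a random counting measure on $\mR^d$, $d\ge1$, that is
finite on bounded Borel sets (bBs). It is \emph{simple} if almost surely
it has no multiple points. Its \emph{mean measure} is
$\alpha(B)=\sE\,\Phi(B)$ and its \emph{void probabilities} are
$\nu(B)=\sP(\Phi(B)=0)$. For pairwise disjoint bBs, its $k$th factorial
moment measure is given by
$\alpha^{(k)}(B_1\times\dots\times B_k)=\sE\prod_{i=1}^k\Phi(B_i)$.
A measure is \emph{Radon} if it is finite on bBs, and \emph{diffuse} if it
has no atoms. We write $x^+=\max(x,0)$.

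\paragraph{Poisson pp}
The Poisson pp $\Pi$ with Radon mean measure $\alpha$ has independent
counts in disjoint sets and void probabilities $e^{-\alpha(B)}$. If
$\alpha$ is diffuse, then $\Pi$ is simple. Indeed, given their number, the
points of $\Pi$ in a bBs $B$ with $\alpha(B)>0$ are independent with law
$\alpha(\cdot\cap B)/\alpha(B)$; see \cite[Chapter~3]{LP17}. Two of them
coincide with probability
$\alpha(B)^{-2}\int_B\alpha(\{x\})\,\alpha(\mathrm{d}x)=0$.

\paragraph{Positive and negative association}
We use the notions of \cite{BW85,JP83} in the form adopted
in~\cite{BY14}. A pp $\Phi$ is \emph{(positively) associated} if
\[
\Cov\bigl(f(\Phi(B_1),\dots,\Phi(B_k)),\,
          g(\Phi(B_1),\dots,\Phi(B_k))\bigr)\ge0
\]
for all bBs $B_i$ and all continuous non-decreasing $f,g$ with values in
$[0,1]$. It is \emph{negatively associated} if
\[
\Cov\bigl(f(\Phi(B_1),\dots,\Phi(B_k)),\,
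          g(\Phi(B_{k+1}),\dots,\Phi(B_l))\bigr)\le0
\]
for non-decreasing $f,g$, whenever the bBs $B_1,\dots,B_k$ do not meet the
bBs $B_{k+1},\dots,B_l$. Here too we shall only need continuous $f,g$ with
values in $[0,1]$.

\section{Comparison of void probabilities and moments}
\label{s.comparison}

Following~\cite{BY14}, a pp $\Phi$ is called \emph{$\nu$-weakly
sub-Poisson} if
\begin{equation}\label{e.void}
\nu(B)\le e^{-\alpha(B)}\qquad\text{for all Borel sets }B,
\end{equation}
and \emph{$\alpha$-weakly sub-Poisson} if
\begin{equation}\label{e.moment}
\sE\prod_{i=1}^k\Phi(B_i)\le\prod_{i=1}^k\alpha(B_i)
\qquad\text{for all $k\ge1$ and pairwise disjoint bBs }B_1,\dots,B_k.
\end{equation}
It is \emph{weakly sub-Poisson} if both hold. Reversing the inequalities
defines the three \emph{super-Poisson} properties. We say that $\Phi$ has
\emph{negatively correlated voids} if
\begin{equation}\label{e.corr}
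\nu(A\cup B)\le\nu(A)\,\nu(B)\qquad\text{for all disjoint bBs }A,B,
\end{equation}
and \emph{positively correlated voids} if the reverse inequality holds for
all such $A,B$.

\begin{prop}\label{p.main}
Let $\Phi_1,\Phi_2$ be pp with the same Radon mean measure $\alpha$ and
with void probabilities $\nu_1,\nu_2$. If $\Phi_1$ is simple and has
negatively correlated voids, and $\Phi_2$ has positively correlated voids,
then $\nu_1(B)\le\nu_2(B)$ for every Borel set $B$.
\end{prop}

\begin{proof}
Put $D(B)=(\nu_1(B)-\nu_2(B))^+$. This set function is subadditive, since
for disjoint bBs $A,B$
\begin{align*}
\nu_1(A\cup B)-\nu_2(A\cup B)
&\le\nu_1(A)\nu_1(B)-\nu_2(A)\nu_2(B)\\
&=\bigl(\nu_1(A)-\nu_2(A)\bigr)\nu_1(B)
  +\nu_2(A)\bigl(\nu_1(B)-\nu_2(B)\bigr)
\le D(A)+D(B).
\end{align*}
For any bBs $C$, Markov's inequality gives $\nu_2(C)\ge1-\alpha(C)$, so
\[
\nu_1(C)-\nu_2(C)\le\nu_1(C)-1+\alpha(C)=\sE\bigl[(\Phi_1(C)-1)^+\bigr].
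\]
Now cut a bBs $B$ into finitely many cells $C_{n,j}$ by the grid of
half-open cubes of side $1/n$. The two displays yield
\[
D(B)\le\sum_j D(C_{n,j})
\le\sE\Bigl[\sum_j(\Phi_1(C_{n,j})-1)^+\Bigr].
\]
The sum in brackets is at most $\Phi_1(B)$, which is integrable. Almost
surely it vanishes for all large $n$, because the finitely many points of
$\Phi_1$ in $B$ are distinct and so eventually lie in different cells. By
dominated convergence, $D(B)=0$. For an unbounded $B$, apply this to
$B\cap[-m,m]^d$ and let $m\to\infty$.
\end{proof}

The next two corollaries are the main result of \cite[Section~3]{BY14}.
There, part~(i) of the first one carries the additional assumption that
$\alpha^{(2)}$ is Radon.

\begin{cor}\label{c.void}
Let $\Phi$ be a pp with Radon mean measure $\alpha$.
\begin{itemize}
\item[(i)] If $\Phi$ is simple and has negatively correlated voids, then
it is $\nu$-weakly sub-Poisson.
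\item[(ii)] If $\alpha$ is diffuse and $\Phi$ has positively correlated
voids, then it is $\nu$-weakly super-Poisson.
\end{itemize}
\end{cor}

\begin{proof}
The Poisson pp $\Pi$ with mean measure $\alpha$ satisfies (\ref{e.corr})
with equality, and it is simple when $\alpha$ is diffuse. Apply
Proposition~\ref{p.main} to the pair $(\Phi,\Pi)$ for~(i) and to the pair
$(\Pi,\Phi)$ for~(ii).
\end{proof}

\begin{cor}\label{c.assoc}
Let $\Phi$ be a pp with Radon mean measure $\alpha$. If $\Phi$ is simple
and negatively associated, then it is weakly sub-Poisson. If $\alpha$ is
diffuse and $\Phi$ is associated, then it is weakly super-Poisson.
\end{cor}

\begin{proof}
Take pairwise disjoint bBs $B_1,\dots,B_k$ and an integer $m\ge1$, and put
$X_i=\min(\Phi(B_i)/m,1)$. Negative association, applied to
$X_1\cdots X_{k-1}$ and $X_k$, gives by induction on $k$
\[
\sE(X_1\cdots X_k)\le\sE X_1\cdots\sE X_k.
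\]
Multiplying by $m^k$ and letting $m\to\infty$, we obtain (\ref{e.moment})
by monotone convergence. For $m=1$ and $k=2$, the display says that the
events $\{\Phi(B_1)>0\}$ and $\{\Phi(B_2)>0\}$ are negatively correlated.
So are their complements, which is (\ref{e.corr}), and
Corollary~\ref{c.void}(i) gives (\ref{e.void}). For an associated pp all
these inequalities are reversed, and we use Corollary~\ref{c.void}(ii).
\end{proof}

\section{Remarks and examples}
\label{s.remarks}

\paragraph{The second moment assumption}
The assumption on $\alpha^{(2)}$ that we have dropped in fact follows from
the others. Under (\ref{e.corr}), two disjoint bBs $C,C'$ are both
occupied with probability at most $\alpha(C)\alpha(C')$. Hence the number
$N_n$ of occupied cells $C_{n,j}$ of a bBs $B$ satisfies
$\sE[N_n(N_n-1)]\le\alpha(B)^2$. If $\Phi$ is simple, then
$N_n\to\Phi(B)$ almost surely, and Fatou's lemma gives
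$\alpha^{(2)}(B\times B)=\sE[\Phi(B)(\Phi(B)-1)]\le\alpha(B)^2$.

\paragraph{Two counterexamples}
Neither simplicity nor diffuseness can be omitted from
Corollary~\ref{c.assoc}. The pp equal to $2\delta_0$ or to $0$, each with
probability $1/2$, is negatively associated, and
$\nu(\{0\})=1/2>e^{-\alpha(\{0\})}=e^{-1}$; see~\cite{BY14} for another
such example. The deterministic pp $\delta_0$ is associated, and
$\nu(\{0\})=0<e^{-1}$.

\paragraph{Fixed atoms}
Proposition~\ref{p.main} also gives the sharp bounds when $\alpha$ has
atoms. Suppose that $\alpha(\{x\})\le1$ for all $x$, as is always the case
for a simple pp, and let $\alpha_c$ be the diffuse part of $\alpha$. To a
Poisson pp with mean measure $\alpha_c$, add each atom $x$ of $\alpha$
independently with probability $\alpha(\{x\})$. The resulting pp is
simple, has mean measure $\alpha$ and satisfies (\ref{e.corr}) with
equality. Its void probabilities are
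\[
e^{-\alpha_c(B)}\prod_{x\in B}\bigl(1-\alpha(\{x\})\bigr).
\]
Among pp with mean measure $\alpha$, this is therefore the largest value
of $\nu(B)$ for a simple pp with negatively correlated voids, and the
smallest value for a pp with positively correlated voids.

\paragraph{Determinantal and permanental pp}
A determinantal pp whose kernel is a locally trace-class positive
contraction is simple and negatively associated
\cite[Theorem~3.7]{Lyons14}, so Corollary~\ref{c.assoc} applies to it. The
direct proofs in \cite[Section~5]{BY14} that determinantal pp are weakly
sub-Poisson and permanental pp are weakly super-Poisson do not rely on
association. They take a few lines each, and we do not revisit them.

\end{document}
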